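# The integral 4-bialgebra is mostly torsion and is not spanned by intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is an old question whether intersection graphs of chord diagrams span all graphs modulo Lando's 4T-relations. Equivalently, it asks whether a weight system has at most one extension to a 4-invariant. We show that over the integers the answer is negative in every order $n\ge 8$. We also show that the 4-bialgebra has 2-torsion in every order $n\ge32$. Its rank in order $n$ is $\exp O(n^{2/3})$, while its torsion subgroup needs $\exp\Omega(n^{3/4})$ generators. Both results come from one construction, which turns weight systems on closed cubic graphs, such as those of metrized Lie algebras, into 4-invariants modulo 2.

## 1. Introduction

### 1.1. Motivation and history of the problem

Finite type knot invariants are governed by weight systems, the functions on chord diagrams that satisfy the 4T-relations. S. Lando [13] found a counterpart of these relations for simple graphs. Its solutions are called 4-invariants, and each of them gives a weight system when evaluated on intersection graphs. Graphs modulo the relations form the *4-bialgebra* $\mathcal L=\bigoplus_n\mathcal L_n$. In this paper it is always taken with integer coefficients.

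An extension of a weight system to a 4-invariant may fail to exist, and it may fail to be unique. Fomichev, Karev, Pavutnitskiy and Usanov [6] showed that the $\mathfrak{sl}(2)$-weight system has no extension, answering a question from [5]. They left uniqueness open. Uniqueness does not depend on the weight system, and it amounts to the following question (see [13] and [4, Section 14.4]).

**Question 1.1.** Is $\mathcal L_n$ spanned by intersection graphs? Equivalently, is a 4-invariant with values in an arbitrary abelian group determined by its weight system?

With rational coefficients, intersection graphs span for $n\le8$ by Krasilnikov's computation [11], and for $n\le10$ by the computations in [6]. The extension found in [11] is reported to have some non-integral coefficients on graphs with 8 vertices, so the first sign of an integral obstruction belongs to that work. Explicit generators and relations for the primitive part of $\mathcal L$ were given by Karev [8]. The closest precursor of our construction is the fact that the parity of the number of cycles of a given length $l\geq4$ is a 4-invariant [12].

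Our answer involves the space $\mathcal T_m$ of *3-graphs* of order $m$. It is spanned by connected cubic graphs with $2m$ vertices, modulo the AS and IHX relations [3]. Put
$$d_m=\dim_{\mathbb Q}\mathcal T_m,\qquad s_n=\sum_{m=2}^{\lfloor n/2\rfloor}(d_m-1).$$
Let $\mathcal Q_n\subset\mathcal L_n$ be the primitive part, as defined in Section 1.2.

**Theorem 1.2.** For $n\ge8$ we have $s_n\ge1$ and $s_n\ge\binom{\lfloor n/2\rfloor-3}{2}$, and the following statements hold.

1. There are at least $s_n$ linearly independent $\mathbb F_2$-valued 4-invariants of order $n$ that vanish on all intersection graphs. In particular, **Question 1.1 has a negative answer for every $n\ge8$**.
2. The group $\mathcal Q_n$ has rank at most $5n/2-8$, but $\dim(\mathcal Q_n\otimes\mathbb F_2)\ge s_n$. In particular, **$\mathcal L_n$ has 2-torsion for every $n\ge32$**. It has no odd torsion.
3. There are constants $c,C>0$ such that, for large $n$, the rank of $\mathcal L_n$ is at most $\exp(Cn^{2/3})$ and its torsion subgroup needs at least $\exp(cn^{3/4})$ generators.

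The smallest invariant in part (1) is the parity of the number of spanning subgraphs isomorphic to the cube or to the Wagner graph (Example 3.6).

The growth of $d_m$ is unknown, and it is tied to the structure of Vogel's algebra [15]. By the theorem, any upper bound on the number of generators of $\mathcal Q_{2m}$ also bounds $d_m$.

In Section 2 we construct the 4-invariants and prove that they are independent. In Section 3 we use a Clifford algebra to show that some of them vanish on intersection graphs. In Section 4 we bound the rank of $\mathcal L_n$ and deduce the statements on torsion.

Our invariants are 2-primary, so they do not decide uniqueness for $\mathbb C$-valued 4-invariants. We also do not determine the whole torsion subgroup, or the first order in which it is non-zero.

### 1.2. Graphs and the 4-bialgebra

Graphs are simple unless they are called multigraphs or 3-graphs.

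**Definition 1.3.** Let $a,b$ be distinct vertices of a graph $G$ with adjacency matrix $A$ over $\mathbb F_2$. Let $G'$ be obtained from $G$ by switching the adjacency of $a$ and $b$. Let $T_{ab}G$ be obtained by the substitution
$$A_{ax}\mapsto A_{ax}+A_{bx}\qquad(x\ne a,b).$$
The group $\mathcal L_n$ is the free abelian group on isomorphism classes of graphs with $n$ vertices, divided by the *4T-elements* $G-G'-T_{ab}G+T_{ab}G'$. A *4-invariant* of order $n$ is a homomorphism from $\mathcal L_n$ to an abelian group. Disjoint union makes $\mathcal L$ a ring.

Graphs on the vertex set $\{1,\dots,n\}$ form a group under symmetric difference. Let $\mathcal R_n$ be its integral group ring, and let $e_{uv}$ be the graph with the single edge $uv$. Then $T_{ab}$ is an automorphism of $\mathcal R_n$, and the 4T-elements are $(1-e_{ab})(G-T_{ab}G)$. For a graph $H$ put
$$y_H=\prod_{uv\in E(H)}(e_{uv}-1),$$
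the alternating sum of its spanning subgraphs. By Möbius inversion,
$$f(G)=\sum_{F\subseteq E(G)}\varphi(F)\ \text{ for all }G\quad\Longrightarrow\quad f(y_H)=\varphi(E(H)).\tag{1}$$

Let $\mathcal Q_n\subset\mathcal L_n$ be spanned by the $y_H$ with $H$ connected. The next lemma is the integral form of the description in [8].

**Lemma 1.4.** The ring $\mathcal L$ is the symmetric algebra of $\bigoplus_n\mathcal Q_n$. In particular, $\mathcal Q_n$ is a direct summand of $\mathcal L_n$.

*Proof.* The $y_H$ form a basis of the ring of graphs and are multiplicative under disjoint union. So this ring is the polynomial ring in the $y_H$ with $H$ connected.

The 4T-elements span the same group as the elements $(e_{ab}-1)(y_K-T_{ab}y_K)$ with $ab\notin E(K)$. Suppose that $x$ is adjacent in $K$ to $a$ or to $b$. The corresponding factor of $y_K$ lies in the augmentation ideal of the group ring of $\langle e_{ax},e_{bx}\rangle$. This ideal is preserved by $T_{ab}$ and is spanned by $e_{ax}-1$, $e_{bx}-1$ and their product. All other factors of $y_K$ are fixed by $T_{ab}$.

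Hence every term of our element has the same components, as vertex sets, as $K+ab$, and only the component containing $ab$ varies. The element is therefore a monomial times a relation that is linear in the connected $y_H$. So the ideal of relations is generated by linear forms. $\square$

### 1.3. The space of 3-graphs

**Definition 1.5.** A *3-graph of order $m$* is a connected cubic multigraph with $2m$ vertices and a cyclic order of the half-edges at each vertex. The space $\mathcal T_m$ is the $\mathbb Q$-span of these objects modulo two relations.

- AS: reversing one cyclic order changes the sign.
- IHX: the three ways of splitting a 4-valent vertex into two cubic vertices have zero signed sum.

A cubic multigraph thus defines an element of $\mathcal T_m$ up to sign. A metrized Lie algebra defines a linear form on $\mathcal T_m$: one places the structure constants at the vertices and contracts along the edges.

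We use two standard consequences of the relations [3], [4, Chapter 7].

- **(B)** A 3-graph with a bridge is zero.
- **(T)** Let $uv$ be a double edge of $C$, and let the third edge at $u$ lead to $u'\neq v$. Let $C'$ be obtained by replacing $u$, $v$ and their edges with a single edge, and then blowing $u'$ up into a triangle. Then $C=\pm2C'$.

Relation (T) is IHX at the edge $uu'$, whose two other terms coincide by AS.

## 2. Weight systems on 3-graphs give 4-invariants modulo 2

### 2.1. The construction

Fix $m\ge2$. For a multigraph $H$, let $\delta(H)$ be the number of its double edges. Let $M_m\subset\mathcal T_m$ be the lattice spanned by the elements $2^{-\delta(C)}C$, where $C$ runs over the 3-graphs of order $m$. Put
$$\overline M_m=M_m/2M_m .$$
This is an $\mathbb F_2$-space of dimension $d_m$.

Call a connected loopless multigraph $H$ *admissible* if it has $2m$ vertices of degree 3 and all its other vertices have degree 2. Suppressing the vertices of degree 2 gives its *core* $C(H)$.

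If $H$ has a bridge, then $C(H)=0$ by (B). Otherwise every double edge of $H$ joins two cubic vertices and remains double in the core. In both cases $2^{-\delta(H)}C(H)$ lies in $M_m$. Its class $[H]\in\overline M_m$ does not depend on the cyclic orders.

**Definition 2.1.** For a finite set $V$ put
$$P_m=\sum_H[H]\prod_{uv\in E(H)}A_{uv}.$$
The sum runs over the admissible multigraphs with vertex set $V$, and edges are counted with multiplicity. This is a polynomial with coefficients in $\overline M_m$, in variables $A_{uv}=A_{vu}$. For a graph $G$ on $V$, let $\Phi_m(G)$ be its value at the adjacency matrix of $G$.

Thus $\Phi_m(G)$ is the sum of the classes of the spanning admissible multigraphs supported on $G$.

**Theorem 2.2.** The function $\Phi_m$ is a 4-invariant.

*Proof.* Fix $a,b$ and write $\alpha_x=A_{ax}$, $\beta_x=A_{bx}$. It suffices to show that the part of $P_m$ divisible by $A_{ab}$ is invariant under the simultaneous substitution $\alpha_x\mapsto\alpha_x+\beta_x$. The polynomials
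$$D_{xy}=\alpha_x\beta_y+\alpha_y\beta_x$$
are invariant modulo 2.

Call an edge *outer* if it joins $\{a,b\}$ to another vertex. Sort the admissible multigraphs containing $ab$ into groups. Two multigraphs are in the same group if they differ only in the choice, for each outer edge, of $a$ or $b$ as its end. After a common invariant monomial is removed, a group contributes a polynomial $S$ in the $\alpha_x,\beta_x$. We show that each $S$ is invariant.

We classify the groups by the list of the other ends of the outer edges, with different letters denoting different vertices. There are at most four outer edges, and $ab$ is a single edge whenever there are at least three. The list $xxx$ is impossible because $|V|\ge4$. For the lists $x$, $xx$ and $xxxy$ there is a bridge, so $S=0$. Six lists remain.

*List $xy$.* The two multigraphs are isomorphic. If $c$ is their class, then $S=cD_{xy}$.

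*List $xyz$.* One of $a,b$ has degree 2. The six multigraphs have the same core and the same double edges, and hence a common class $c$. Therefore
$$S=c\,\bigl((\alpha_x+\beta_x)(\alpha_y+\beta_y)(\alpha_z+\beta_z)+\alpha_x\alpha_y\alpha_z+\beta_x\beta_y\beta_z\bigr).$$
The substitution permutes the three products.

*List $xxy$.* If $\deg x=2$, the outer edge to $y$ is a bridge and $S=0$. Otherwise the four multigraphs have the same core. Two of them have a double edge at $x$, and we call their class $c$. The other two have one double edge fewer, so their class is $2c=0$. Hence
$$S=c\,(\alpha_x^2\beta_y+\beta_x^2\alpha_y),$$
which is invariant modulo 2.

*List $xyzw$.* The six multigraphs form three isomorphic pairs, according to which of $y,z,w$ is attached to the same vertex as $x$. Call their classes $c_y,c_z,c_w$. They have the same double edges, so IHX gives $c_y+c_z+c_w=0$. Expanding, we find
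$$S=c_zD_{xy}D_{zw}+c_yD_{xz}D_{yw}.$$

*List $xxyz$.* Let $c'$ be the class of the two multigraphs with a double edge at $x$. Let $c$ be the class of the two with the triangle $abx$. If $\deg x=3$, then (T) gives $c'=c$. If $\deg x=2$, then $c'=0$ by (B). In that case $c=0$ as well, because suppressing $x$ makes $ab$ a double edge of the core. In both cases
$$S=c\,\bigl(\alpha_x^2\beta_y\beta_z+\beta_x^2\alpha_y\alpha_z+\alpha_x\beta_x(\alpha_y\beta_z+\alpha_z\beta_y)\bigr)=c\,D_{xy}D_{xz}.$$

*List $xxyy$.* The vertices $x,y$ cannot both have degree 2, since $m\ge2$. If exactly one of them does, there is a bridge and $S=0$. Otherwise, let $c'$ be the class of the two multigraphs with double edges at $x$ and $y$. By (T), their core is $\pm2$ times the core of the third multigraph, which has two double edges fewer. So the class of the third is $2c'=0$, and $S=c'D_{xy}^2$. $\square$

In particular, any linear form $\mathcal T_m\to\mathbb Q$, scaled so as to be integral on $M_m$, gives an $\mathbb F_2$-valued 4-invariant in every order $n\ge2m$.

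### 2.2. Independence

**Lemma 2.3.** The classes of simple connected cubic graphs span a subspace of $\overline M_m$ of dimension at least $d_m-1$.

*Proof.* Call a 3-graph a *necklace* if each of its vertices lies on a double edge. Up to sign there is one necklace of order $m$.

Let $C$ be a bridgeless 3-graph that has a double edge and is not a necklace. By connectivity, some double edge $uv$ has a neighbour $u'$ lying on no double edge. Apply (T) at this place. The resulting 3-graph $C'$ has $\delta(C')=\delta(C)-1$, so
$$2^{-\delta(C)}C=\pm2^{-\delta(C')}C'.$$
It contains a triangle, so it is not a necklace. By induction on $\delta$, the lattice $M_m$ is spanned by simple cubic graphs and one further element. $\square$

**Proposition 2.4.** We have $\dim(\mathcal Q_n\otimes\mathbb F_2)\ge s_n$.

*Proof.* Let $C$ be a simple connected cubic graph with $2m\le n$ vertices. Subdivide one of its edges to obtain a graph $H$ with $n$ vertices and $n+m$ edges.

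By (1), $\Phi_k(y_H)$ is the sum of the classes of the multigraphs that occur in $P_k$ and whose underlying simple graph is exactly $H$. These multigraphs have $n+k$ edges. Hence
$$\Phi_k(y_H)=0\quad(k<m),\qquad \Phi_m(y_H)=[C].$$
By this triangularity and Lemma 2.3, the image of $\mathcal Q_n$ under $(\Phi_2,\dots,\Phi_{\lfloor n/2\rfloor})$ has dimension at least $s_n$. $\square$

## 3. Intersection graphs do not span the integral 4-bialgebra

**Theorem 3.1.** If $G$ is the intersection graph of a chord diagram with $2m\ge4$ chords, then $\Phi_m(G)=0$.

We prove a signed version of this identity in $\mathcal T_m$ and then reduce it modulo 2. The signs come from the signed intersection matrix, which was used by Bar-Natan and Garoufalidis [1]. The main tool is Kostant's cubic element of a Clifford algebra [10].

### 3.1. The Clifford algebra of a universal Lie algebra

Fix $N\ge3m$, and let $f_{ijk}$ ($1\le i,j,k\le N$) be a totally antisymmetric array of variables. Let $R$ be the quotient of $\mathbb Q[f]$ by the Jacobi identities and by $\theta=\sum f_{ijk}^2$. A cubic multigraph $H$ with cyclic orders, possibly disconnected, defines an element $f(H)\in R$ by contraction along the edges.

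The next lemma is the standard link between graphs and invariant theory [9].

**Lemma 3.2.** Suppose that $\sum_H\lambda_Hf(H)=0$ in $R$, where $\lambda_H\in\mathbb Q$ and each $H$ has $2m\geq4$ vertices. Then $\sum_{H\text{ connected}}\lambda_HH=0$ in $\mathcal T_m$.

*Proof.* Since $N\ge3m$, the two fundamental theorems of invariant theory for $O(N)$ identify the invariants of degree $2m$ in $\mathbb Q[f]$ with the span of cubic multigraphs modulo AS.

By complete reducibility, an invariant in the defining ideal of $R$ is the image of an invariant in the tensor product of $\mathbb Q[f]$ with the span of the generators of that ideal. By the first fundamental theorem, it is a combination of IHX relations and of multigraphs having the theta graph as a component. The latter are disconnected because $m\ge2$. $\square$

Let $\mathrm{Cl}$ be the superalgebra over $R$ with odd generators $x_1,\dots,x_N$ and relations $x_ix_j+x_jx_i=\delta_{ij}$. It is a free $R$-module on the ordered monomials. Let $\tau(z)$ be the constant term of $z$. All brackets below are supercommutators. Put
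$$\gamma=\frac16\sum f_{ijk}x_ix_jx_k,\qquad L_i=[x_i,\gamma]=\frac12\sum f_{ijk}x_jx_k .$$

In $[\gamma,\gamma]$ only single and triple contractions occur. The single contractions give the Jacobi expression, and the triple ones give a multiple of $\theta$. Hence $\gamma^2=0$.

Consider the odd derivations $d=[\gamma,\cdot\,]$ and $\iota_i=[x_i,\cdot\,]$. The derivation $\iota_i$ acts on monomials as $\partial/\partial x_i$. We have
$$d^2=0,\qquad dx_i=L_i,\qquad dL_i=d\gamma=0,\qquad \operatorname{ad}L_i=d\iota_i+\iota_id,\qquad [L_i,x_j]=-\sum_kf_{ijk}x_k .$$

Given finitely many points on a line, let $B$ be the super tensor product of copies of $\mathrm{Cl}$, one for each point. Write $z(p)$ for $z$ placed in the factor of the point $p$. Let $\pi\colon B\to\mathrm{Cl}$ be the linear map that multiplies the factors from left to right.

A derivation of $\mathrm{Cl}$ acts on $B$ as the sum of its actions on the factors, and it commutes with $\pi$. We call an element *invariant* if it is killed by every $\operatorname{ad}L_i$.

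To a chord with ends $p<q$ we assign the odd element
$$t=\frac16\sum f_{ijk}\psi_i\psi_j\psi_k,\qquad \psi_i=x_i(p)-x_i(q).$$
Expanding it gives
$$t=\gamma(p)-\gamma(q)-\sum_iL_i(p)x_i(q)+\sum_ix_i(p)L_i(q)=\gamma(p)-\gamma(q)-d\Omega,\tag{2}$$
where $\Omega=\sum_ix_i(p)x_i(q)$. Thus $dt=0$. Also $\iota_jt=0$ for all $j$, because $\iota_j\psi_i=0$. Consequently $t$ is invariant.

### 3.2. The vanishing identity

**Lemma 3.3.** Let $T\in B$ be a product of chord elements. Let $Y\in B$ be invariant and killed by all products $\iota_i\iota_j\iota_k$. If $YT$ is odd, then $\pi(dY\cdot T)=0$.

*Proof.* The element $Z=\pi(YT)$ is odd and is killed by all $\iota_i\iota_j\iota_k$. Therefore $Z=\sum z_jx_j$ with $z_j\in R$. It is also invariant, which means that $\sum_jz_jf_{jik}=0$ for all $i,k$. Hence $dZ=\sum z_jL_j=0$. Finally, $dZ=\pi(dY\cdot T)$ because $dT=0$. $\square$

**Proposition 3.4.** Let $t_1,\dots,t_n$ be the elements of $n$ chords with distinct ends, where $n\geq2$ is even. Then $\pi(t_1\cdots t_n)=0$.

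*Proof.* Let $p,q$ be the ends of the first chord, and put $T=t_2\cdots t_n$. This element is odd. Lemma 3.3 with $Y=\Omega$, together with (2), gives
$$\pi(t_1T)=\pi(\gamma(p)T)-\pi(\gamma(q)T).$$
It remains to show that $\pi(\gamma(s)T)$ does not depend on the position of the point $s$.

When $s$ passes an end $r$ of the chord number $v\geq2$, this expression changes by $\pm\pi(d_rT)$, where $d_r$ applies $d$ in the factor of $r$ only. Let $p',q'$ be the ends of that chord, and let $T'$ be the product of the other $n-2$ factors of $T$. By (2),
$$d_rT=\pm\sum_iL_i(p')L_i(q')\,T'=\pm\,dY\cdot T',\qquad Y=\sum_ix_i(p')L_i(q')-3\gamma(p').$$

The element $Y$ is odd and invariant. It is cubic, so $\iota_i\iota_j\iota_kY$ depends only on the expression obtained by identifying $x(p')$ with $x(q')$. That expression is $\sum x_iL_i-3\gamma=0$. Since $T'$ is even, Lemma 3.3 shows that the change is zero. $\square$

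*Proof of Theorem 3.1.* Cut the circle of the diagram to obtain a line. We compute $\tau\pi(t_1\cdots t_{2m})$ by Wick's rule. The contraction of $x_i(p)$ with $x_j(q)$ is $\frac12\delta_{ij}\operatorname{sgn}(q-p)$.

Hence the contraction of $\psi_i$ for the chord $u$ with $\psi_j$ for the chord $v$ is $\delta_{ij}a_{uv}$, where
$$a_{uv}=\tfrac12\bigl(\operatorname{sgn}(p_v-p_u)-\operatorname{sgn}(q_v-p_u)-\operatorname{sgn}(p_v-q_u)+\operatorname{sgn}(q_v-q_u)\bigr).$$
This number is $\pm1$ if the chords cross and $0$ otherwise.

The pairings with a non-zero contribution therefore correspond to loopless cubic multigraphs $H$ on $V(G)$ supported on the edges of $G$. A multigraph with edge multiplicities $\mu_{uv}$ arises from $6^{2m}/\prod\mu_{uv}!$ pairings. These pairings all contribute equally, because $f$ is antisymmetric and the $\psi_i$ are odd. By Proposition 3.4,
$$\sum_H\pm\frac{f(H)}{\prod\mu_{uv}!}=0\quad\text{in }R.$$

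For connected $H$ the denominator is $2^{\delta(H)}$. Lemma 3.2 gives
$$\sum_{H\text{ connected}}\pm\,2^{-\delta(H)}H=0\quad\text{in }M_m.$$
Modulo $2M_m$ the left-hand side is $\Phi_m(G)$. $\square$

### 3.3. Non-uniqueness of extensions

**Corollary 3.5.** The $\mathbb F_2$-valued 4-invariants of order $n$ that vanish on intersection graphs form a space of dimension at least $s_n$.

*Proof.* For $2\le m\le n/2$ put
$$\Psi_m(G)=\sum_{U\subseteq V(G),\ |U|=2m}\Phi_m(G|_U).$$
This is a 4-invariant. Indeed, the subsets containing both $a$ and $b$ satisfy the relation by Theorem 2.2, and for the other subsets the four terms cancel in pairs.

Induced subgraphs of intersection graphs are intersection graphs. So $\Psi_m$ vanishes on intersection graphs by Theorem 3.1.

Let $H$ consist of a simple connected cubic graph $C$ of order $m$ and $n-2m$ isolated vertices. By (1), $\Psi_k(y_H)$ equals $[C]$ for $k=m$ and $0$ otherwise. Lemma 2.3 completes the proof. $\square$

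**Example 3.6.** We have $d_3=1$ and $d_4=2$, and the 3-graphs of order 4 containing a triangle or a double edge span a line [3]. The other simple connected cubic graphs on 8 vertices are the cube and the Wagner graph (the Möbius ladder). IHX at an edge of the cube shows that they agree up to sign modulo that line.

So there is a linear form on $\mathcal T_4$ that equals $\pm1$ on these two graphs and vanishes on all others. Therefore
$$G\longmapsto\#\{\text{spanning subgraphs of }G\text{ isomorphic to the cube or the Wagner graph}\}\bmod 2$$
is a 4-invariant of order 8, and it vanishes on every intersection graph. In particular, the cube is not an integral combination of intersection graphs modulo the 4T-relations.

## 4. Torsion in the 4-bialgebra

### 4.1. The rank

Call two graphs *equivalent* if they are related by isomorphisms and by moves $K\mapsto T_{ab}K$ in which $ab$ is an edge of $K$. These are the basic moves of Brown and Humphries. We use the following part of the classification of Brown–Humphries [2] and Janssen [7], as stated in [14].

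**Theorem 4.1** ([2], [7]). Every connected graph with $n\ge3$ vertices is equivalent to a tree. A tree that does not contain the Dynkin diagram $E_6$ is equivalent to one of $n-2$ brooms, each a path with $j\ge2$ vertices and $n-j\geq1$ leaves attached at one end. The trees with $n$ vertices that contain $E_6$, and whose adjacency matrices over $\mathbb F_2$ have a given rank $2r$, fall into at most three equivalence classes.

**Proposition 4.2.** The group $\mathcal L_n$ has no odd torsion. The rank of $\mathcal Q_n$ is at most $5n/2-8$ for $n\ge6$, and at most $3n$ for all $n$.

*Proof.* The ring $\mathcal R_n[1/2]$ has the basis
$$\varepsilon_K=2^{-\binom n2}\sum_G(-1)^{|E(G)\cap E(K)|}\,G,$$
indexed by the graphs $K$ on $\{1,\dots,n\}$. We have $T_{ab}\varepsilon_K=\varepsilon_{T_{ba}K}$. Also, $(1-e_{ab})\varepsilon_K$ equals $2\varepsilon_K$ if $ab\in E(K)$ and $0$ otherwise.

So, once 2 is inverted, the 4T-relations say exactly that $\varepsilon_K=\varepsilon_{T_{ba}K}$ whenever $ab\in E(K)$. Forgetting the labels, we see that $\mathcal L_n[1/2]$ is free on the equivalence classes of graphs. This excludes odd torsion.

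A move acts within one component and keeps it connected. Hence equivalence classes of graphs are multisets of classes of connected graphs. Comparing generating functions with Lemma 1.4, we find that the rank of $\mathcal Q_n$ is the number of classes of connected graphs with $n$ vertices.

The adjacency matrix of $E_6$ is non-degenerate over $\mathbb F_2$, so $3\le r\le n/2$ in Theorem 4.1. For $n\ge6$ the number of classes is thus at most $(n-2)+3(n/2-2)=5n/2-8$. For $n\le5$ it is at most $n$. $\square$

### 4.2. A lower bound for 3-graphs

Lower bounds for $d_m$ from Lie algebras are well known [3], [15]. We include a short one that is sufficient here.

**Lemma 4.3.** For $m\ge4$ we have $d_m\ge\max(2,m-3)$.

*Proof.* Take $\mathfrak g=\mathfrak{so}(h+2)$ with $h$ large. Normalize the metric so that the Casimir element acts on $\mathfrak g$ by $h$. Inserting a double edge into an edge of a 3-graph then multiplies its value by $h$.

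The Casimir tensor acts on the four irreducible summands of $S^2\mathfrak g$ as follows.

| eigenvalue | dimension |
|---|---|
| $1$ | $(h-1)(h+2)(h+3)(h+4)/12$ |
| $-2$ | $(h-1)h(h+1)(h+2)/24$ |
| $1-h/2$ | $(h+1)(h+4)/2$ |
| $-h$ | $1$ |

Let $p_k(h)$ be the trace of its $k$-th power on $S^2\mathfrak g$. Then $2p_k$ is the value of a signed sum of the prism and the Möbius ladder with $k$ rungs, which have order $k$. So for $2\le k\le m$ the polynomial $h^{m-k}p_k(h)$ is the value of an element of $\mathcal T_m$.

From the table, for $k\ge2$,
$$p_k(0)=0,\qquad p_k'(0)=\frac73-k-\frac{(-2)^k}{12}.$$
The derivative is non-zero for $k=4$ and for $k\ge6$. For these $k$, the polynomial $h^{m-k}p_k$ vanishes at $0$ to order exactly $m-k+1$.

For $k=2$ the derivative is zero and $p_2\ne0$, so $h^{m-2}p_2$ vanishes to a finite order that is at least $m$. Hence the polynomials with $k\in\{2,4,6,7,8,\dots\}$ and $k\le m$ are linearly independent. $\square$

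### 4.3. Proof of Theorem 1.2

Let $n\ge8$ and $l=\lfloor n/2\rfloor$. We have $d_2,d_3\ge1$, so Lemma 4.3 gives $s_n\ge1$ and
$$s_n\ge\sum_{m=4}^{l}(m-4)=\binom{l-3}2 .$$
Part (1) is Corollary 3.5.

The two bounds in part (2) are Propositions 4.2 and 2.4. For $l\ge16$ we have
$$\binom{l-3}2>\frac{5(2l+1)}2-8 .$$
So for $n\ge32$ the dimension of $\mathcal Q_n\otimes\mathbb F_2$ exceeds the rank of $\mathcal Q_n$. Thus $\mathcal Q_n$ has 2-torsion, and so does $\mathcal L_n$.

For part (3), Lemma 1.4 and Proposition 4.2 bound the rank of $\mathcal L_n$ by the coefficient of $z^n$ in $\prod_{j\ge1}(1-z^j)^{-3j}$. Evaluating at $z=\exp(-n^{-1/3})$ shows that this coefficient is $\exp O(n^{2/3})$.

On the other hand, $\mathcal L\otimes\mathbb F_2$ is a polynomial algebra with at least $s_j$ generators in order $j$, by Lemma 1.4 and Proposition 2.4. Put $k=\lfloor n^{1/4}\rfloor$. For a fixed small $c_0>0$ and large $n$, we can choose $\lfloor c_0k^3\rfloor$ generators with orders between $2$ and $k$.

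Every square-free product of these generators has order at most $k^4\le n$. Multiplying by isolated vertices, we obtain $2^{\lfloor c_0k^3\rfloor}$ linearly independent elements of $\mathcal L_n\otimes\mathbb F_2$. Finally, the minimal number of generators of the torsion subgroup of $\mathcal L_n$ is $\dim(\mathcal L_n\otimes\mathbb F_2)-\operatorname{rank}\mathcal L_n$. This proves part (3). $\square$
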